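\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}

\newcommand{\N}{\mathbb N}\newcommand{\R}{\mathbb R}
\newcommand{\e}{{\rm e}}\renewcommand{\i}{{\rm i}}\renewcommand{\d}{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Av}{Av}\DeclareMathOperator{\grad}{grad}
\DeclarePairedDelimiter\inp\langle\rangle
\newcommand{\vE}{\mathcal E}\newcommand{\vG}{\mathcal G}\newcommand{\vH}{\mathcal H}
\newcommand{\vI}{\mathcal I}\newcommand{\vJ}{\mathcal J}\newcommand{\vK}{\mathcal K}
\newcommand{\vN}{\mathcal N}\newcommand{\vQ}{\mathcal Q}\newcommand{\vS}{\mathcal S}
\newcommand{\vX}{\mathcal X}\newcommand{\bD}{\mathbf D}
\newcommand{\Cc}{C^\infty_{\rm c}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
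\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[Operator-valued WKB-asymptotics]{Stationary scattering theory on manifolds: operator-valued WKB-asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ito and Skibsted developed stationary scattering theory on manifolds with an escape function, assuming that three convexity and decay parameters exceed $1$ and imposing further extension and regularity conditions. We construct unitary distorted Fourier transforms and characterize the minimal generalized eigenfunctions for all positive values of the parameters, without the further conditions. The scalar WKB phase is replaced by a unitary evolution on the spheres. Above the old threshold the scalar phase can be kept. As an application we solve their open problem on the regions $|x|<y^\kappa$, $0<\kappa<1$. For $\kappa>1/2$ every minimal generalized eigenfunction is asymptotically a sum of whispering gallery modes.
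\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We consider the Schr\"odinger operator
\[
H=-\tfrac12\Delta+V\quad\text{on }\vH=L^2(M).
\]
Here $(M,g)$ is a connected, possibly incomplete Riemannian manifold, $V$ is bounded and real, and the Dirichlet condition is imposed. Ito and Skibsted \cite{IS1} proved the limiting absorption principle and radiation condition bounds when $M$ has an escape function. Their hypotheses involve three parameters $\sigma,\tau,\rho$, which only need to be positive. In \cite{IS2} they proved asymptotic completeness and found the asymptotics of the minimal generalized eigenfunctions, but for this they also needed (Conditions 1.12, 1.13 and 1.16 there)
\begin{enumerate}[(a)]
\item the bound $\min\{\sigma,\tau,\rho\}>1$,
\item an extension of $M$ with complete gradient flow, and a bound on an extended phase,
\item either $\min\{\sigma,\tau,\rho\}>2$, or bounds on higher derivatives of the escape function and of the potential.
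\end{enumerate}
They showed that scalar WKB-asymptotics can fail at the border of (a), and they left the regions $|x|<y^\kappa$ as an open problem. The corresponding time-dependent theory is in \cite{IS3}.

Our main results, Theorems~\ref{thm:unitary} and \ref{thm:eigen}, remove (a), (b) and (c). The asymptotics are expressed by a first order evolution in the radial variable, with a bounded self-adjoint generator. If (a) holds we recover the scalar asymptotics of \cite{IS2}, still without (b) and (c). Theorem~\ref{thm:parabolic} solves the open problem.

Slowly growing ends have been treated before when variables nearly separate. Itozaki \cite{It} proved completeness of wave operators for short-range perturbations of separable operators. Isozaki and Lassas \cite[Theorem C]{IL} obtained eigenfunction asymptotics for ends of any polynomial growth. They assume that the rescaled cross-section is compact and converges at a short-range rate, and that the end is an exact warped product if the growth exponent is at most $1/3$. (They also allow cusps and conic singularities, which we do not discuss.) We need no limiting cross-section, and we allow long-range potentials and rough unbounded obstacles. On $\R^d$ our theorems cover all $C^1$ potentials with $V\to0$ and $\nabla V=O(|x|^{-1-\epsilon})$. For $C^2$ long-range potentials on $\R^d$ a more explicit theory is given in \cite{IS4}.

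Our generator is a cut-off version of the square root used in the one-way factorization of the Helmholtz equation, see \cite{FM}. Smoothness estimates from monotone observables go back to Putnam and Kato \cite{Ka}, and their use on both sides of a non-integrable error is familiar from \cite{Ya}. The new steps are to apply these ideas to the resolvents of the spherical operators, whose radial derivatives are only positive measures, and to prove surjectivity without constructing approximate eigenfunctions.

\subsection{Setting and results from \cite{IS1}}

\subsubsection{Basic setting}
Fix a non-increasing $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Given a function $r$ on $M$ and a number $r_0$, write
\begin{gather*}
\chi_R=\chi(r/R),\quad \bar\chi_R=1-\chi_R,\quad N=|\d r|^2,\quad \tilde\eta=N^{-1}\bar\chi_{r_0/2},\\
\nabla^r=\nabla_{\grad r},\quad \nabla'=\nabla-\tilde\eta\,(\d r)\nabla^r,\quad S_R=\{r=R\},\quad E=\{r>r_0\}.
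\end{gather*}
On $E$ the operator $\nabla'$ is the derivative along the spheres $S_R$. The components of $E$ are the \emph{ends}. The next two conditions together are \cite[Condition 1.7]{IS2}. \emph{They are assumed throughout, and nothing else is.}

\begin{cond}\label{cond:geo}
There are $r\in C^\infty(M)$ with $r(M)=[1,\infty)$ and constants $r_0\ge2$ and $c,C,\sigma',\tau>0$ as follows. The field $\grad r$ is forward complete, $N\ge c$ on $\{r>r_0/2\}$, and on $M$
\[
|\nabla r|+|\nabla^2r|\le C,\qquad |\nabla N|+|\nabla'\Delta r|\le Cr^{-1-\tau/2}.
\]
Moreover $r\nabla^2r\ge\tfrac12\sigma'Ng$ on vectors tangent to $S_R$, for all $R>r_0/2$.
\end{cond}

\begin{cond}\label{cond:pot}
Let $q=V+\tfrac18\tilde\eta[(\Delta r)^2+2\nabla^r\Delta r]$. All functions below are bounded and real, and $\rho',\rho,C>0$.
\begin{enumerate}[(1)]
\item $q=q_1+q_2$ with $q_1\in C^1$, $\nabla^rq_1\le Cr^{-1-\rho'}$ and $|q_2|\le Cr^{-1-\rho'}$.
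\item $q_1=q_{11}+q_{12}$ and $q_2=q_{21}+q_{22}$ with $q_{11}\in C^2$, $q_{12},q_{21}\in C^1$ and
\begin{gather*}
|\nabla^rq_{11}|^2+|\nabla'q_{11}|+|\d\nabla^rq_{11}|+|\d q_{12}|+|q_{22}|\le Cr^{-1-\rho/2},\\
|q_{21}|+r|\nabla^rq_{21}|\le Cr^{-\rho},\qquad q_{21}\nabla^rq_{11}\le Cr^{-1-\rho}.
\end{gather*}
\item With $\lambda_0=\limsup_{r\to\infty}q_1$, the set $\vI\subseteq(\lambda_0,\infty)$ is open, and $\chi_RP_H(I)$ is compact for all $R\ge1$ and all compact intervals $I\subseteq\vI$. Here $P_H$ is the spectral measure of $H$.
\end{enumerate}
\end{cond}

We fix $\sigma\in(0,\sigma')$ and put $\beta_c=\tfrac12\min\{\sigma,\tau,\rho\}>0$. Let $1_j$ be the indicator of $\{2^j\le r<2^{j+1}\}$. The spaces $B$ and $B^*$ have the norms $\sum_{j\ge0}2^{j/2}\|1_j\psi\|$ and $\sup_{j\ge0}2^{-j/2}\|1_j\psi\|$, and $B_0^*\subseteq B^*$ is defined by $2^{-j/2}\|1_j\psi\|\to0$. We write $\phi_1\simeq\phi_2$ if $\phi_1-\phi_2\in B_0^*$. The space $\vN$ consists of the $\phi$ with $\chi_R\phi\in H_0^1(M)$ for all $R$. Inner products are antilinear in the first entry, and $\inp{T}_u=\inp{u,Tu}$.

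\subsubsection{Review of known results}
Let $R(z)=(H-z)^{-1}$, $A=-\i(\nabla^r+\tfrac12\Delta r)$ and $b=(2N(\lambda-q_1)_+)^{1/2}$. The following is proved in \cite{IS1}, see also \cite[Theorems 1.4, 1.6 and Corollaries 1.9--1.11]{IS2}. We have replaced the complex phase $a=b+O(r^{-1/2})$ used there by $b$.

\begin{thm}[Ito--Skibsted]\label{thm:known}
\leavevmode
\begin{enumerate}[(i)]
\item Under Conditions~\ref{cond:geo} and \ref{cond:pot}\,(1) alone, let $\lambda>\lambda_0$. If $\phi\in L^2_{\rm loc}(M)$, $(H-\lambda)\phi=0$ and $\bar\chi_R\phi\in\vN\cap B_0^*$ for large $R$, then $\phi=0$.
\item For $s>1/2$ the operators $r^{-s}R(z)r^{-s}$ and $r^{-s}\nabla R(z)r^{-s}$ extend norm continuously to $z=\lambda\pm\i0$, $\lambda\in\vI$. The limits $R(\lambda\pm\i0)\colon B\to B^*$ are locally uniformly bounded.
\item Let $\lambda\in\vI$, $0\le\beta<\beta_c$, $\psi\in r^{-\beta}B$ and $\phi=R(\lambda\pm\i0)\psi$. Then $(A\mp b)\phi\in r^{-\min\{\beta,1/2\}}B^*$ and $r^{\beta-1/2}|\nabla'\phi|\in L^2(E)$.
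\item Let $\lambda\in\vI$ and $\psi\in B$. Then $\phi=R(\lambda\pm\i0)\psi$ if and only if $\phi\in\vN\cap B^*$, $(H-\lambda)\phi=\psi$ and $(A\mp b)\phi\in B_0^*$.
\end{enumerate}
\end{thm}

\subsection{Limiting Hilbert space}

\subsubsection{Spherical coordinates}
On $E$ the flow of $N^{-1}\grad r$ increases $r$ at unit speed, so it embeds $S_r$ as an open subset of $S_{r'}$ for $r_0<r<r'$. As in the abstract construction of \cite{IS2}, let $S$ be the increasing union of the spheres. Then $E$ is the open set $\{(r,\theta)\,|\,\theta\in S_r\}\subseteq(r_0,\infty)\times S$, and $g=N^{-1}\d r^2+g_r$. Fix a smooth positive measure $\d\theta$ on $S$ and write the Riemannian measure on $E$ as $N^{-1}m\,\d r\,\d\theta$. We set
\[
\vG=L^2(S,\d\theta),\qquad J\phi=m^{1/2}\phi_{|E}.
\]
Functions on $E$ are extended by zero to $(r_0,\infty)\times S$ and viewed as $\vG$-valued functions of $r$. For these we also use the symbols $B,B^*,B_0^*$ and $\simeq$, and a prime means $\partial_r$.

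Let $D=D_r$ be the closure in $L^2(S_r,\d\theta)$ of
\[
D_r\xi=N^{-1/2}m^{1/2}\nabla'(m^{-1/2}\xi);\quad \xi\in\Cc(S_r).
\]
Its domain is denoted by $\vQ_r$, and $\Lambda=\Lambda_r=D_r^*D_r$. Bounded operators on $L^2(S_r)$ are extended to $\vG$ by zero on $L^2(S\setminus S_r)$.

\subsubsection{Radial evolution}
For $\lambda\in\vI$ put $k=b/N$ on $E$ and $t_\lambda=(\lambda-\lambda_0)/(4\sup N)$. Choose $r_\lambda>r_0$ such that $k^2\ge4t_\lambda$ on $\{r\ge r_\lambda\}$. With the smooth function $f_\lambda(t)=(1-\chi(t/t_\lambda))\sqrt{t_+}$ we define
\begin{subequations}
\begin{equation}\label{eq:K1}
K(r)=f_\lambda(k^2-\Lambda_r).
\end{equation}
We allow the simpler alternative
\begin{equation}\label{eq:K2}
K(r)=k(r,\cdot)\qquad\text{if }2\beta_c>1.
\end{equation}
\end{subequations}
\emph{All results hold for either choice.} The operators $K(r)$ are self-adjoint, real and uniformly bounded. They are norm continuous in $\lambda$, uniformly in $r$, and strongly measurable in $r$ (Lemma~\ref{lem:mono}). Hence the Dyson series solves
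\[
\partial_rU^\pm(r)=\pm\i K(r)U^\pm(r),\qquad U^\pm(r_0)=1.
\]
The operators $U^\pm(r)$ are unitary on $\vG$, norm continuous in $\lambda$, and equal to the identity on $L^2(S\setminus S_r)$. For $\xi\in\vG$ we define $\phi^\pm[\xi]\in B^*$ by
\begin{equation}\label{eq:wkb}
\phi^\pm[\xi]=(km)^{-1/2}U^\pm(r)\xi\ \text{ on }\{r>r_\lambda\},\qquad \phi^\pm[\xi]=0\ \text{ elsewhere}.
\end{equation}

\subsection{Main results}

\subsubsection{Distorted Fourier transform}

\begin{thm}\label{thm:exist}
For $\lambda\in\vI$ and $\psi\in B$ there are unique $F^\pm(\lambda)\psi\in\vG$ with
\begin{equation}\label{eq:asymp}
R(\lambda\pm\i0)\psi\simeq\phi^\pm[F^\pm(\lambda)\psi].
\end{equation}
They depend continuously on $\lambda$, and
\begin{equation}\label{eq:norm}
\|F^\pm(\lambda)\psi\|^2=2\Im\inp{\psi,R(\lambda+\i0)\psi}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:unitary}
The operators $F^\pm(\lambda)\colon B\to\vG$ are onto for every $\lambda\in\vI$. There are unique unitary operators
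\[
F^\pm\colon P_H(\vI)\vH\to L^2(\vI,(2\pi)^{-1}\d\lambda;\vG)
\]
with $F^\pm P_H(\vI)\psi=F^\pm(\cdot)\psi$ for $\psi\in B$. They transform $HP_H(\vI)$ into multiplication by $\lambda$.
\end{thm}

\subsubsection{Scattering matrix and generalized eigenfunctions}
By these two theorems the relation $S(\lambda)F^-(\lambda)=F^+(\lambda)$ defines a strongly continuous family of unitary operators on $\vG$. The space of minimal generalized eigenfunctions is $\vE_\lambda=\{\phi\in\vN\cap B^*\,|\,(H-\lambda)\phi=0\}$.

\begin{thm}\label{thm:eigen}
Let $\lambda\in\vI$.
\begin{enumerate}[(i)]
\item Each one of $\xi_-\in\vG$, $\xi_+\in\vG$ and $\phi\in\vE_\lambda$ belongs to exactly one triple with
\begin{equation}\label{eq:triple}
\phi\simeq\phi^+[\xi_+]-\phi^-[\xi_-].
\end{equation}
\item For such a triple $\phi=\i F^\pm(\lambda)^*\xi_\pm$ and $\xi_+=S(\lambda)\xi_-$. With $u=J\phi$,
\begin{gather*}
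\xi_\pm=\lim_{R\to\infty}\frac1{2R}\int_R^{2R}U^\pm(r)^*\bigl(\pm k^{1/2}u-\i k^{-1/2}u'\bigr)\,\d r,\\
2\|\xi_\pm\|^2=\lim_{R\to\infty}R^{-1}\|1_{\{R<r<2R\}}b^{1/2}\phi\|^2.
\end{gather*}
\item The maps $F^\pm(\lambda)^*\colon\vG\to\vE_\lambda\subseteq B^*$ are bi-continuous bijections, and $R(\lambda+\i0)-R(\lambda-\i0)$ maps $B$ onto $\vE_\lambda$.
\end{enumerate}
\end{thm}

\begin{remark*}
For the choice \eqref{eq:K2} the functions \eqref{eq:wkb} agree modulo $B_0^*$ with the WKB-approximations of \cite{IS2}, up to the choice of $\d\theta$ and multiplication of $\xi$ by a unimodular function. So Theorems~\ref{thm:unitary} and \ref{thm:eigen} contain \cite[Theorems 1.17 and 1.19]{IS2}. The restriction in \eqref{eq:K2} cannot be dropped, by \cite[Example 1.18]{IS2}. Our asymptotics hold in the mean. We make no claim about the limits without averaging in \cite[Theorem 1.14]{IS2}.
\end{remark*}

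The ends $E_i$ give a decomposition $\vG=\bigoplus_i\vG_i$, which $U^\pm(r)$ preserves. The cross-ends transmission theorem \cite[Corollary 1.20]{IS2} extends with the same proof.

\begin{corollary}
For $\lambda\in\vI$ and $i\ne j$ the block $S_{ij}(\lambda)\colon\vG_j\to\vG_i$ is injective.
\end{corollary}
\begin{proof}
If $\xi_-\in\vG_j$ and $S_{ij}(\lambda)\xi_-=0$, then $\phi$ in \eqref{eq:triple} obeys $1_{E_i}\phi\in B_0^*$. Apply Theorem~\ref{thm:known}\,(i) with $r$ replaced by $1+(r-1)\bar\chi_{r_0}1_{E_i}$ and $r_0$ by $4r_0$. It gives $\phi=0$, and so $\xi_-=0$.
\end{proof}

\subsubsection{Parabolic ends}
Let $0<\kappa<1$ and $V=0$. Let $M\subseteq\R^2$ be a domain which agrees with $\{y>0,\ |x|<y^\kappa\}$ outside a bounded set. Following \cite[Subsection 3.5]{IS2} we take $r=(\kappa x^2+y^2)^{1/2}$ near infinity and $\theta=xy^{-\kappa}\in S=(-1,1)$. Our conditions hold with $\vI=(0,\infty)$ and $2\beta_c\le1$, see Subsection~\ref{sec:parabolic}. Put $k_0=\sqrt{2\lambda}$. We define modes $\varphi_j$, $j\in\vJ$, each smoothly cut off to large $r$.

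For $\kappa\le1/2$ let $\vJ=\N$. Let $e_j$ and $z_j$ be the normalized Dirichlet eigenfunctions and eigenvalues on $(-1,1)$ of $-\partial_\theta^2$ if $\kappa<1/2$, and of $-\partial_\theta^2-\lambda\theta^2/2$ if $\kappa=1/2$. Put
\begin{subequations}
\begin{equation}\label{eq:mode1}
\varphi_j=(k_0m)^{-1/2}e_j(\theta)\exp\Bigl(\i\int^r(k_0^2-z_jt^{-2\kappa})^{1/2}\,\d t\Bigr).
\end{equation}
For $\kappa>1/2$ an index $j\in\vJ$ specifies one of the two walls $\theta=\pm1$ and a zero $-z_j$ of the Airy function. Let $e_j(\zeta)={\rm Ai}(\zeta-z_j)/|{\rm Ai}'(-z_j)|$. Let $s$ be arclength along the wall, $\mathsf c(s)>0$ its curvature, $\mathsf d$ the distance to it, and $\ell=(2k_0^2\mathsf c)^{-1/3}$. In the normal coordinates $(s,\mathsf d)$ put
\begin{equation}\label{eq:mode2}
\varphi_j=(k_0\ell)^{-1/2}e_j(\mathsf d/\ell)\exp\Bigl(\i k_0s-\frac{\i z_j}{2k_0}\int^s\ell(t)^{-2}\,\d t\Bigr)\chi\bigl(4(1\mp\theta)\bigr).
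\end{equation}
\end{subequations}

\begin{thm}\label{thm:parabolic}
Let $0<\kappa<1$ and $\lambda>0$. There is an orthonormal basis $(\xi_j)_{j\in\vJ}$ of $\vG$ with $\phi^+[\xi_j]\simeq\varphi_j$. Hence every $\phi\in\vE_\lambda$ has a unique expansion
\[
\phi=\sum_{j\in\vJ}\bigl(c_j^+\varphi_j-c_j^-\overline{\varphi_j}\bigr)\quad\text{in }B^*/B_0^*;\qquad c^\pm\in\ell^2(\vJ).
\]
Either sequence can be prescribed and determines $\phi$, and $c^-\mapsto c^+$ is unitary.
\end{thm}

The modes \eqref{eq:mode1} were constructed in \cite{IS2}, where their completeness was suggested. For $\kappa>1/2$ no asymptotics were proposed there. The ansatz \eqref{eq:mode2} is the classical one for whispering gallery waves \cite{BB}; see \cite{SK} for their scattering at an inflection point. What we add is completeness: although the region has width of order $r^\kappa$, all the flux ends up in two layers of width of order $r^{(2-\kappa)/3}$.

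\section{Preliminaries}
Fix a compact interval $I\subseteq\vI$. Constants are uniform in $\lambda\in I$. Fix $\delta\in(0,2\beta_c)$ and $n\in\N$ with $n\delta>1$. In the case \eqref{eq:K2} we take $\delta>1$ and $n=1$. Put
\[
\epsilon=\min\{\beta_c-\delta/2,\ \rho',\ \delta,\ n\delta-1\}>0.
\]
We work on $E_1=\{r>r_1\}$, where $r_1$ is so large that $k^2\ge4t_\lambda$ there and Lemma~\ref{lem:mono} holds. For operator families $X\equiv Y$ means $\|X(r)-Y(r)\|\le Cr^{-1-\epsilon}$.

For $R>r_1$ we use the mean $\Av_Rh=-\int\chi_R'h\,\d r$. For $h\in L^1_{\rm loc}$ with distributional derivative $h'$,
\begin{equation}\label{eq:av}
\int(\chi_{R'}-\chi_R)h'=\Av_{R'}h-\Av_Rh.
\end{equation}
For $x,y\in B^*$ we have $\int_R^\infty r^{-1-\epsilon}\|x\|\|y\|\,\d r\le CR^{-\epsilon}\|x\|_{B^*}\|y\|_{B^*}$. Also $x\simeq0$ if and only if $\Av_R\|x\|^2\to0$.

Let $\vS$ be the algebra of real $c\in C^1(E_1)$ such that $c$ and $c'$ are bounded and $|\nabla'c|\le Cr^{-1-\beta_c}$. It contains all real powers of $k$ and the function $p=-2N^{-2}\nabla^rq_{11}$. Since $\partial_r=N^{-1}\nabla^r$, Conditions~\ref{cond:geo} and \ref{cond:pot} give
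\begin{equation}\label{eq:p}
(k^2)'\equiv p,\qquad p'\equiv0,\qquad p^2\equiv0,\qquad p\ge-Cr^{-1-\epsilon}.
\end{equation}

\subsection{Decomposition of Hamiltonian}
By a \emph{solution} we mean a function $\phi\in\vN\cap B^*$ with $\psi=(H-\lambda)\phi\in B$. We then write
\[
u=J\phi,\qquad \tilde\psi=2N^{-1}J\psi,\qquad [\phi]=\|\phi\|_{B^*}+\|\psi\|_B.
\]

\begin{lemma}\label{lem:dec}
For a solution, $u\in H^1_{\rm loc}((r_0,\infty);\vG)$ and $u(r)\in\vQ_r$ for almost all $r$. The $B^*$-norms of $u$, $u'$ and $Du$ are at most $C[\phi]$. Moreover $JA\phi=-\i Nu'$, and as distributions on $E_1$
\begin{equation}\label{eq:ode}
u''=(\Lambda-k^2)u-\tilde\psi+O(r^{-1-\epsilon})u.
\end{equation}
For two solutions
\begin{equation}\label{eq:green}
\inp{\phi_1,\psi_2}-\inp{\psi_1,\phi_2}=-\tfrac12\lim_{R\to\infty}\Av_R\bigl(\inp{u_1,u_2'}-\inp{u_1',u_2}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
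Since $\grad r=N\partial_r$, the function $w=\tfrac12\partial_r\ln m$ equals $\Delta r/(2N)$. It is bounded, and $J\partial_r\phi=u'-wu$. This gives the formula for $A$, and
\begin{gather*}
-N^{-1}J\Delta\phi=-u''+\Lambda u+(w'+w^2)u,\\
w'+w^2=2N^{-1}(q-V)+\tfrac12(\Delta r)\partial_rN^{-1}.
\end{gather*}
So \eqref{eq:ode} holds. The first two claims follow by approximating $\chi_R\phi$ in $H_0^1(M)$ by test functions. Testing the equation with $\chi_R^2\phi$ gives $\|\chi_R\nabla\phi\|^2\le CR[\phi]^2$, and hence the $B^*$-bounds. For \eqref{eq:green} test the two equations with $\chi_R\phi_1$ and $\chi_R\phi_2$, and subtract.
\end{proof}

\subsection{Elementary calculus of spherical resolvents}
Put
\[
T_t=T_t(r)=(1+tr^\delta\Lambda_r)^{-1};\quad 0<t\le n.
\]
The constants in the next two lemmas do not depend on $t$.

\begin{lemma}\label{lem:mono}
For $r_0<s\le r$ we have $\vQ_s\subseteq\vQ_r$, and for $\xi\in\vQ_s$
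\begin{equation}\label{eq:incl}
\|D_r\xi\|^2+\|\xi\|^2\le\e^{C(r-s)}\bigl(\|D_s\xi\|^2+\|\xi\|^2\bigr).
\end{equation}
The family $K$ is strongly measurable. If $r_1$ and $C_0$ are large, then $T_t(r)-C_0\epsilon^{-1}r^{-\epsilon}$ is non-decreasing for $r\ge r_1$.
\end{lemma}
\begin{proof}
For $\xi\in\Cc(S_s)$ we have $\|D_r\xi\|^2=\int N^{-1}|\d\xi-\tfrac12\xi\,\d_\theta\ln m|_{g_r}^2\,\d\theta$. Here $\partial_rg_r=2N^{-1}(\nabla^2r)_{|S_r}\ge\sigma'r^{-1}g_r$, and $\partial_rN$ and $\nabla'w$ are $O(r^{-1-\tau/2})$. Therefore
\[
\partial_r\|D_r\xi\|^2\le-\sigma'r^{-1}\|D_r\xi\|^2+Cr^{-1-\tau/2}\|D_r\xi\|\bigl(\|D_r\xi\|+\|\xi\|\bigr).
\]
This gives \eqref{eq:incl}. As $\delta<\sigma'$, it also gives $\partial_r(r^\delta\|D_r\xi\|^2)\le Cr^{\delta-1-\tau}\|\xi\|^2$ for large $r$. So for $r\ge s\ge r_1$, as forms on $\vQ_s$,
\[
tr^\delta\Lambda_r\le ts^\delta\Lambda_s+a;\quad a=C_0\epsilon^{-1}(s^{-\epsilon}-r^{-\epsilon}).
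\]
Now $\inp{T_t(r)}_\eta=\sup_{\xi\in\vQ_r}(2\Re\inp{\eta,\xi}-\|\xi\|^2-tr^\delta\|D_r\xi\|^2)$. Hence
\[
T_t(r)\ge(1+a+ts^\delta\Lambda_s)^{-1}\ge T_t(s)-a.
\]
In the same way \eqref{eq:incl} shows that $\e^{Cr}(z+\Lambda_r)^{-1}$ is monotone on $(r_0,\infty)$ for $z\ge1$, and so it is measurable. For large $z$ the Neumann series shows that $Y=(z-k^2+\Lambda)^{-1}$ is measurable. The operator \eqref{eq:K1} equals $\tilde f(Y)$ for some $\tilde f\in\Cc(\R)$.
\end{proof}

\begin{lemma}\label{lem:comm}
For $c\in\vS$ we have $[c,T_t]\equiv0$, $D[c,T_t]\equiv0$, $[c,K]\equiv0$ and $[T_t,K]\equiv0$.
\end{lemma}
\begin{proof}
Multiplication by $c$ preserves $\vQ_r$, and as forms $[\Lambda,c]=D^*a-a^*D$ with $a=N^{-1/2}\nabla'c$. We have $[c,T_t]=tr^\delta T_t[\Lambda,c]T_t$, and both $\|DT_t\|^2$ and $\|DT_tD^*\|$ are at most $(tr^\delta)^{-1}$. Thus $\|[c,T_t]\|\le2(tr^\delta)^{1/2}\|a\|_\infty$ and $\|D[c,T_t]\|\le2\|a\|_\infty$. This proves the first two claims, and the other two in the case \eqref{eq:K2}.

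For \eqref{eq:K1} use $Y$ from the previous proof. Since $DY$ is bounded, $[c,Y]=Y[\Lambda,c]Y\equiv0$. Also $[T_t,Y]=Y[T_t,k^2]Y\equiv0$. Fourier inversion gives $\|[X,\tilde f(Y)]\|\le C\|[X,Y]\|$ for all bounded $X$.
\end{proof}

Let $G=T_1T_2\cdots T_n$ and $G_l=\Lambda^lG$ for $0\le l\le n$. Then $\|G_l\|\le r^{-l\delta}$, so $G_n\equiv0$. For $l<n$, partial fractions show that $r^{l\delta}G_l$ is a linear combination of $T_1,\dots,T_n$ with constant real coefficients. As a substitute for $(k^2-\Lambda)^\alpha G$ we introduce
\begin{equation}\label{eq:Z}
Z_\alpha=\sum_{l<n}(-1)^l\binom\alpha lk^{2\alpha-2l}G_l=\sum_{j=1}^nc_{\alpha j}T_j;\quad c_{\alpha j}\in\vS,
\end{equation}
and we put $\dot Z_\alpha=\sum_jc_{\alpha j}'T_j$.

\begin{lemma}\label{lem:Z}
For each $\alpha\in\R$
\[
Z_\alpha(k^2-\Lambda)\equiv Z_{\alpha+1},\qquad \dot Z_\alpha\equiv\alpha pZ_{\alpha-1},\qquad KZ_\alpha\equiv Z_{\alpha+1/2}.
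\]
\end{lemma}
\begin{proof}
The first relation follows from $[k^2,G_l]\equiv0$, $G_n\equiv0$ and Pascal's rule. The second follows from \eqref{eq:p}, $(r^{-l\delta})'\equiv0$ and $(\alpha-l)\binom\alpha l=\alpha\binom{\alpha-1}l$. The third is obvious for \eqref{eq:K2}, where $n=1$.

For \eqref{eq:K1} let $X_l(s)=G_l\e^{\i s(k^2-\Lambda)}$. Uniformly in $s\in\R$ we have $X_n\equiv0$, and $\partial_sX_l\equiv\i k^2X_l-\i X_{l+1}$ for $l<n$. By Duhamel's formula and downward induction on $l$,
\[
X_l(s)=\e^{\i sk^2}\sum_{j<n-l}\frac{(-\i s)^j}{j!}G_{l+j}+O\bigl((1+|s|)^nr^{-1-\epsilon}\bigr).
\]
Cut off $f_\lambda$ above $1+\sup k^2$ and integrate against its Fourier transform. Since $f_\lambda$ is the square root near the range of $k^2$,
\[
G_lK\equiv\sum_{j<n-l}(-1)^j\binom{1/2}jk^{1-2j}G_{l+j}.
\]
Vandermonde's identity gives $Z_\alpha K\equiv Z_{\alpha+1/2}$, and $[K,Z_\alpha]\equiv0$ by Lemma~\ref{lem:comm}.
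\end{proof}

\subsection{Radial derivatives of spherical resolvents}
The family $T_t$ can jump, for instance at a step of an obstacle, so we differentiate it weakly. Let $\vX$ consist of the functions $x\in B^*$ on $E_1$ such that $x'=x_0+D^*x_1$ as distributions on $E_1$, with $x_0,x_1\in B^*$. Let $\|x\|_\vX$ be the infimum of the sum of the three $B^*$-norms. For $\xi\in\vQ_r$ we write $\inp{\xi,x'}=\inp{\xi,x_0}+\inp{D\xi,x_1}$. Multiplication by $c\in\vS$ preserves $\vX$ and obeys the product rule. For $x,y\in\vX$ define a distribution on $(r_1,\infty)$ by
\begin{equation}\label{eq:mu}
\mu_t(x,y)=\inp{x,T_ty}'-\inp{x',T_ty}-\inp{T_tx,y'}+C_0r^{-1-\epsilon}\inp{x,y},
\end{equation}
and write $\mu_t(x)=\mu_t(x,x)$.

\begin{lemma}\label{lem:mu}
The distribution $\mu_t(x)$ is a positive measure, and $\mu_t(x,y)$ is a Radon measure with
\begin{equation}\label{eq:cs}
|\mu_t(x,y)|(\Omega)^2\le\mu_t(x)(\Omega)\,\mu_t(y)(\Omega)
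\end{equation}
for Borel sets $\Omega$. For $c\in\vS$ and $R>r_1$
\begin{equation}\label{eq:ims}
\int\bar\chi_R\,\d\mu_t(cx)\le C\int\bar\chi_R\,\d\mu_t(x)+CR^{-\epsilon}\|x\|_\vX^2.
\end{equation}
\end{lemma}
\begin{proof}
We omit the index $t$.

\smallskip\noindent\textit{Step I.} Fix $s>r_1$. On $r>s$ we have $\inp{\xi,x}'=\inp{\xi,x'}$ for $\xi\in\Cc(S_s)$, and by \eqref{eq:incl} for all $\xi\in\vQ_s=T(s)^{1/2}\vG$. Hence $T(s)^{1/2}x\in H^1_{\rm loc}((s,\infty);\vG)$, and
\[
\inp{x,T(s)x}'=2\Re\inp{T(s)x,x'}\quad\text{on }r>s.
\]
Let $0\le\zeta\in\Cc(r_1,\infty)$. For small $h>0$ let $0\le\varphi_h\in\Cc(0,h)$ have integral $1$, and put $T^h=\varphi_h*T$. Test the last identity with $\zeta(r)\varphi_h(r-s)$ and integrate in $s$. By Lemma~\ref{lem:mono} we get
\begin{align*}
-\int\bigl(\zeta'\inp{x,T^hx}+2\zeta\Re\inp{T^hx,x'}\bigr)\,\d r&=\int\zeta\inp{x,(T^h)'x}\,\d r\\
&\ge-C_0\int\zeta\,(r-h)^{-1-\epsilon}\|x\|^2\,\d r.
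\end{align*}
By monotonicity and separability $T$ is strongly continuous outside a countable set. So $T^h(r)x(r)\to T(r)x(r)$ in $\vG$ for almost all $r$, as $h\to0$. By \eqref{eq:incl} the graph norms of these vectors in $\vQ_r$ are at most $C_t\|x(r)\|$, so they also converge weakly in $\vQ_r$. Dominated convergence gives $\mu(x)\ge0$. By polarization $\mu(x,y)$ is a measure. The Cauchy--Schwarz inequality, applied on each set of a partition of $\Omega$ and then to the sum, gives \eqref{eq:cs}.

\smallskip\noindent\textit{Step II.} The derivative $c'$ need not be integrable. We cancel it as in the IMS localization formula. We may assume $|c|\le1/2$. Let $c_1=c$ and $c_2=(1-c^2)^{1/2}\in\vS$, and put $Y=\sum_lc_lTc_l-T=\sum_lc_l[T,c_l]$. Then
\[
\sum_l\mu(c_lx)-\mu(x)=\inp{x,Yx}'-2\Re\inp{Yx,x'}-2\Re\sum_l\inp{x,c_l'Tc_lx}.
\]
Lemma~\ref{lem:comm} and $\sum_lc_l'c_l=0$ give $Y\equiv0$, $DY\equiv0$ and $\sum_lc_l'Tc_l\equiv0$. Test with $\chi_{R'}-\chi_R$, drop $\mu(c_2x)\ge0$, and let $R'\to\infty$.
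\end{proof}

\section{Distorted Fourier transform and stationary scattering theory}
We treat the upper sign. The lower sign follows by complex conjugation. We first show that the measures \eqref{eq:mu} are finite for the radial evolution and for solutions. For $\xi\in\vG$ put
\[
v=U^+(r)\xi,\qquad \Theta_\xi(R)^2=\Av_R\inp{1-T_n}_v+R^{-\epsilon}\|\xi\|^2\le2\|\xi\|^2.
\]
The restriction of $v$ to $E_1$ lies in $\vX$, with norm at most $C\|\xi\|$.

\begin{lemma}\label{lem:v}
For $c\in\vS$ and $1\le j\le n$ we have $\int\bar\chi_R\,\d\mu_j(cv)\le C\Theta_\xi(R)^2$. Moreover $\Theta_\xi(R)\to0$ as $R\to\infty$, and
\begin{equation}\label{eq:low}
Z_\alpha^*v\simeq k^{2\alpha}v,\qquad Kv\simeq kv.
\end{equation}
\end{lemma}
\begin{proof}
Since $[T_t,K]\equiv0$, we have $\mu_t(v)=\inp{T_t}_v'+O(r^{-1-\epsilon})\|\xi\|^2$. As $\|v\|$ is constant, \eqref{eq:av} gives for $R'>R$, uniformly in $t$,
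\begin{equation}\label{eq:vmono}
0\le\int(\chi_{R'}-\chi_R)\,\d\mu_t(v)\le\Av_R\inp{1-T_t}_v-\Av_{R'}\inp{1-T_t}_v+CR^{-\epsilon}\|\xi\|^2.
\end{equation}
The first claim follows from $0\le1-T_j\le1-T_n$ and \eqref{eq:ims}.

Next take $\tilde\delta\in(\delta,2\beta_c)$, and use \eqref{eq:vmono} for the corresponding $\tilde T_t$ and $\tilde\epsilon$, with $R$ large. For each $t>0$ we have $T_n\ge\tilde T_t$ for large $r$. Hence
\[
\limsup_{R'\to\infty}\Av_{R'}\inp{1-T_n}_v\le\Av_R\inp{1-\tilde T_t}_v+CR^{-\tilde\epsilon}\|\xi\|^2.
\]
As $t\to0$ the mean on the right tends to $\Av_R\|1_{S\setminus S_r}\xi\|^2$. Letting then $R\to\infty$ we obtain $\Theta_\xi\to0$. So $T_jv\simeq v$ for all $j$, and $Gv\simeq v$. Both $Z_\alpha$ and $Z_\alpha^*$ equal $k^{2\alpha}G+o(1)$ in norm, and $KG=KZ_0\equiv Z_{1/2}$. This gives \eqref{eq:low}.
\end{proof}

\begin{lemma}\label{lem:u}
For a solution, $u,u'\in\vX$, and for $1\le j\le n$ and $R>r_1$
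\[
\int\bar\chi_R\,\d\bigl(\mu_j(u)+\mu_j(u')\bigr)\le C[\phi]^2.
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:dec} shows that $u,u'\in\vX$. Write $T=T_j$, $\vartheta=(jr^\delta)^{-1}$ and $c=(k^2+\vartheta)^{1/2}\in\vS$. Then $T(\Lambda-k^2)=\vartheta-Tc^2$ on $\vQ_r$, and $2cc'\equiv p$. By \eqref{eq:ode} and Lemma~\ref{lem:comm} the following identities hold up to functions of $L^1$-norm at most $C[\phi]^2$:
\begin{align*}
\mu_j(u')&=\bigl(\inp{T}_{u'}-\vartheta\|u\|^2\bigr)'+2\Re\inp{u',Tc^2u},\\
\mu_j(cu)&=\inp{T}_{cu}'-2\Re\inp{u',Tc^2u}-\Re\inp{u,pTu}.
\end{align*}
The last term has a good sign. Indeed, with $\eta=Tu$ we get from \eqref{eq:p} and $p\in\vS$
\begin{align*}
\Re\inp{u,pTu}&=\inp{p}_\eta+\vartheta^{-1}\inp{p}_{D\eta}+\vartheta^{-1}\Re\inp{D\eta,N^{-1/2}(\nabla'p)\eta}\\
&\ge-Cr^{-1-\epsilon}\|u\|^2.
\end{align*}
Add the two identities and apply \eqref{eq:av}. The means that appear are at most $C[\phi]^2$ in absolute value. This bounds $\mu_j(u')$ and $\mu_j(cu)$. Finally apply \eqref{eq:ims} to $u=c^{-1}(cu)$.
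\end{proof}

We define the outgoing part of a solution by
\begin{equation}\label{eq:uplus}
u_+=\tfrac12\bigl(Z_{1/4}u-\i Z_{-1/4}u'-\tfrac\i4pZ_{-5/4}u\bigr).
\end{equation}

\begin{proposition}\label{prop:key}
For each solution $\phi$ there is $\Gamma\phi\in\vG$ with $u_+\simeq U^+\Gamma\phi$. For $\xi\in\vG$ and $R>r_1$
\begin{equation}\label{eq:key}
\Bigl|\inp{\xi,\Gamma\phi}-\Av_{2R}\inp{v,u_+}-\tfrac\i2\int\bar\chi_{2R}\inp{v,Z_{-1/4}\tilde\psi}\,\d r\Bigr|\le C\Theta_\xi(R)[\phi].
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:Z}, $2\inp{v,u_+}$ is a finite linear combination of terms $\inp{cv,T_ju}$ and $\inp{cv,T_ju'}$ with $c\in\vS$. We differentiate these by \eqref{eq:mu}, using $v'=\i Kv$ and \eqref{eq:ode}. Apart from the measures $\mu_j(cv,u)$ and $\mu_j(cv,u')$, and terms bounded by $Cr^{-1-\epsilon}\|\xi\|(\|u\|+\|u'\|)$, the result is $\inp{v,X_1u'+X_0u+\i Z_{-1/4}\tilde\psi}$, where
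\begin{align*}
X_1&=Z_{1/4}-KZ_{-1/4}-\i\dot Z_{-1/4}-\tfrac\i4pZ_{-5/4},\\
X_0&=\i Z_{-1/4}(k^2-\Lambda)-\i KZ_{1/4}+\dot Z_{1/4}-\tfrac14KpZ_{-5/4}\\
&\qquad-\tfrac\i4\bigl(p'Z_{-5/4}+p\dot Z_{-5/4}\bigr).
\end{align*}
By Lemmas~\ref{lem:comm} and \ref{lem:Z} the terms cancel in consecutive pairs, and the last bracket is $\equiv0$ by \eqref{eq:p}. So $X_1\equiv X_0\equiv0$. Using \eqref{eq:cs} and Lemma~\ref{lem:v} we conclude that
\begin{equation}\label{eq:der}
\inp{v,u_+}'=\tfrac\i2\inp{v,Z_{-1/4}\tilde\psi}+\varrho,\qquad |\varrho|([2R,\infty))\le C\Theta_\xi(R)\,\Xi(R),
\end{equation}
where
\[
\Xi(R)^2=\sum_j\bigl(\mu_j(u)+\mu_j(u')\bigr)([2R,\infty))+R^{-\epsilon}[\phi]^2.
\]
By Lemma~\ref{lem:u}, $\Xi(R)\le C[\phi]$ and $\Xi(R)\to0$. Also $\|\tilde\psi\|\in L^1$. Hence the essential oscillation of $\inp{\xi,(U^+)^*u_+}$ on $[2R,\infty)$ is at most $\|\xi\|\,o(1)$, with $o(1)$ independent of $\xi$. Let $\xi$ run through a countable dense set. It follows that $U^+(r)^*u_+(r)$ converges in norm as $r\to\infty$ outside a null set. Call the limit $\Gamma\phi$. Then \eqref{eq:key} follows from \eqref{eq:av} and \eqref{eq:der}.
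\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}
Note that $k^{1/2}J\phi^+[\xi]\simeq U^+\xi$. Since $U^+$ is unitary, this gives uniqueness. Let $\phi=R(\lambda+\i0)\psi$ and define $F^+(\lambda)\psi=\Gamma\phi$.

We have $\|(1-T_j)u\|^2\le jr^\delta\|Du\|^2$. So for $\psi\in\Cc(M)$, Theorem~\ref{thm:known}\,(iii) with $\beta=\delta/2$ gives $Gu\simeq u$. This extends to $\psi\in B$, since $\Cc(M)$ is dense in $B$ and $B_0^*$ is closed. Theorem~\ref{thm:known}\,(iv) says that $u'\simeq\i ku$. Inserting both facts in \eqref{eq:uplus} we get
\begin{equation}\label{eq:res}
k^{1/2}u\simeq-\i k^{-1/2}u'\simeq u_+\simeq U^+F^+(\lambda)\psi.
\end{equation}
This proves \eqref{eq:asymp}. Formula \eqref{eq:norm} is \eqref{eq:green} with $\phi_1=\phi_2=\phi$.

By \eqref{eq:norm} the operators $F^+(\lambda)$ are locally uniformly bounded, so it suffices to prove continuity for $\psi\in\Cc(M)$. The norm of $F^+(\lambda)\psi$ is then continuous, and only weak continuity remains. For large $R$ the integral in \eqref{eq:key} vanishes. For fixed $R$ and $\xi$ both $\Av_{2R}\inp{v,u_+}$ and $\Theta_\xi(R)$ are continuous in $\lambda$. Therefore
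\[
\limsup_{\lambda\to\lambda_1}\bigl|\inp{\xi,F^+(\lambda)\psi-F^+(\lambda_1)\psi}\bigr|\le C\|\psi\|_B\,\Theta_\xi(R)_{|\lambda=\lambda_1}.
\]
The right-hand side tends to $0$ as $R\to\infty$.\qed

\subsection{Properties of distorted Fourier transform}
The next lemma takes the place of the construction of approximate eigenfunctions in \cite{IS2}, which is where assumption (c) was needed.

\begin{lemma}\label{lem:onto}
There is $c>0$ such that $\|F^+(\lambda)^*\xi\|_{B^*}\ge c\|\xi\|$ for all $\xi\in\vG$.
\end{lemma}
\begin{proof}
Let $\|\xi\|=1$. For large $L$ define $\psi_L$, supported in $\{L\le r\le2L\}$, by $\tilde\psi_L=-\chi_L'k^{3/2}v$. Put $\phi_L=R(\lambda+\i0)\psi_L$ and $u_L=J\phi_L$. Then $\|\psi_L\|_B\le[\phi_L]\le C$, uniformly in $L$ and $\xi$.

For $\check\psi\in B$ let $\check v=U^-F^-(\lambda)\check\psi$. By \eqref{eq:asymp} and \eqref{eq:low}, as $L\to\infty$,
\[
\inp{\check\psi,\phi_L}=\inp{R(\lambda-\i0)\check\psi,\psi_L}=\tfrac12\Av_L\inp{\check v,Kv}+o(1).
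\]
But $2\i\inp{\check v,Kv}$ is the derivative of the bounded function $\inp{\check v,v}$, so its mean is $O(1/L)$. Thus $\phi_L\to0$ weak$^*$ in $B^*$. By the bounds of Lemma~\ref{lem:dec}, both $u_L$ and $u_L'$ tend weakly to $0$ in $L^2((2R,4R);\vG)$ for fixed $R$.

Apply \eqref{eq:key} to $\phi_L$ and let $L\to\infty$. The second term on the left tends to $0$. By \eqref{eq:low} the integral is $\Av_L\inp{k}_v+o(1)$. Hence
\[
\liminf_{L\to\infty}|\inp{\xi,F^+(\lambda)\psi_L}|\ge\tfrac12\inf_{E_1}k-C\Theta_\xi(R).
\]
Now let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
By Lemma~\ref{lem:onto} and the closed range theorem $F^+(\lambda)$ is onto. The rest is standard, cf.\ \cite{ACH,IS2}. By \eqref{eq:norm} and Stone's formula, for Borel sets $\Omega\subseteq\vI$ and $\psi_1,\psi_2\in B$,
\[
\inp{\psi_1,P_H(\Omega)\psi_2}=(2\pi)^{-1}\int_\Omega\inp{F^+(\lambda)\psi_1,F^+(\lambda)\psi_2}\,\d\lambda.
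\]
So $P_H(\Omega)\psi\mapsto1_\Omega F^+(\cdot)\psi$ extends to an isometry $F^+$ on $P_H(\vI)\vH$ which intertwines the spectral projections. Suppose $h$ is orthogonal to its range, and let $(\psi_l)$ be a dense sequence in $B$. Then, outside a null set of $\lambda$, $\inp{h(\lambda),F^+(\lambda)\psi_l}=0$ for all $l$. Since $F^+(\lambda)$ is onto, $h=0$.
\end{proof}

\subsection{Scattering matrix and characterization of generalized eigenfunctions}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
Write $F^\pm=F^\pm(\lambda)$ and $R_\pm=R(\lambda\pm\i0)$.

\smallskip\noindent\textit{Step I.} Let $\psi\in B$. By polarization of \eqref{eq:norm},
\begin{equation}\label{eq:rep}
\phi:=R_+\psi-R_-\psi=\i(F^\pm)^*\xi_\pm;\quad \xi_\pm:=F^\pm\psi.
\end{equation}
By \eqref{eq:asymp} this triple obeys \eqref{eq:triple}. As $F^\pm$ is onto, either $\xi_+$ or $\xi_-$ can be prescribed.

\smallskip\noindent\textit{Step II.} Let $\phi\in\vE_\lambda$ be arbitrary. For $\psi\in B$ put $v=U^+F^+\psi$, and apply \eqref{eq:green} to $\phi$ and $R_+\psi$. Using \eqref{eq:res} for $R_+\psi$, and then \eqref{eq:low}, we find
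\begin{align*}
\inp{\phi,\psi}&=-\tfrac\i2\lim_{R\to\infty}\Av_R\inp{k^{1/2}u-\i k^{-1/2}u',v}\\
&=-\i\lim_{R\to\infty}\Av_R\inp{u_+,v}=-\i\inp{\Gamma\phi,F^+\psi}.
\end{align*}
So $\phi=\i(F^+)^*\Gamma\phi$. As $F^+$ is onto, $\phi$ is of the form \eqref{eq:rep}.

\smallskip\noindent\textit{Step III.} Let $\xi_\pm\in\vG$ be arbitrary. Write $\xi_\pm=F^\pm\psi_\pm$, and put $u_1=JR_-\psi_-$ and $u_2=JR_+\psi_+$. By \eqref{eq:res} and its conjugate, $\inp{u_1,u_2}'-2\i\inp{U^-\xi_-,U^+\xi_+}$ tends to $0$ in absolute mean. Integration by parts gives
\[
R^{-1}\int\zeta(r/R)\inp{U^-\xi_-,U^+\xi_+}\,\d r\to0\quad\text{for }\zeta\in\Cc(0,\infty).
\]
The inner product is bounded, so the same holds for $\zeta=1_{[1,2]}$. Hence
\begin{equation}\label{eq:orth}
R^{-1}\int_R^{2R}\|U^+\xi_+-U^-\xi_-\|^2\,\d r\to\|\xi_+\|^2+\|\xi_-\|^2.
\end{equation}

By \eqref{eq:orth}, $\phi$ determines $\xi_\pm$ in \eqref{eq:triple}. With Step II it follows that every triple is of the form \eqref{eq:rep}. This proves (i) and the first formulas of (ii). The two limits in (ii) follow from \eqref{eq:res}, its conjugate and \eqref{eq:orth}. Finally (iii) follows from Steps I and II and Lemma~\ref{lem:onto}.
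\end{proof}

\subsection{Parabolic ends}\label{sec:parabolic}
We prove Theorem~\ref{thm:parabolic}. Compose $(\kappa x^2+y^2)^{1/2}$ with a smooth non-decreasing function which is $1$ on a long initial interval and the identity near infinity. This defines $r$ on $M$. Its gradient flow preserves $\theta$, and so it is forward complete. For large $r$
\[
N=1-\kappa(1-\kappa)x^2/r^2,\qquad r\nabla^2r+\d r\otimes\d r={\rm diag}(\kappa,1),
\]
and $\Delta r$ is homogeneous of degree $-1$. The sets $\{r<R\}$ are bounded. So Conditions~\ref{cond:geo} and \ref{cond:pot} hold with $\sigma'=2\kappa$, $\tau=2-2\kappa$, $q=q_{22}=O(r^{-2})$, $\rho=2$ and $\vI=(0,\infty)$.

From now on $r$ is large. Put $\nu=r^{2\kappa-2}$. The functions $y/r$, $N$ and $r^{-\kappa}m=r^{-\kappa}N^{1/2}/|\d\theta|$ are smooth functions of $\nu\theta^2$, equal to $1$ at $0$. Let $k_1=k(r,\pm1)$ and $w_0=k_0^2\kappa(1-\kappa)$. Then
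\[
a:=r^{2\kappa}m^{-2}=1+O(\nu),\qquad W:=(k_1^2-k^2)/\nu=w_0(1-\theta^2)(1+O(\nu)),
\]
and these $O(\nu)$ bounds are stable under $\partial_\theta$ and $r\partial_r$. We have $\Lambda=-\partial_\theta m^{-2}\partial_\theta+O(r^{-2})$ and $w'+w^2=O(r^{-2})$. So the equation becomes
\begin{equation}\label{eq:h}
u''+k_1^2u=hu+O(r^{-2})u-\tilde\psi;\qquad h=-r^{-2\kappa}\partial_\theta a\partial_\theta+\nu W,
\end{equation}
where $h$ has domain $H^2\cap H^1_0(-1,1)$.

For $\kappa\le1/2$ let $\vK=\vG$ and $I_r=1$. For $\kappa>1/2$ let $I_r\colon\vG\to\vK=L^2(\R_+)\oplus L^2(\R_+)$ be the isometry given by the substitution $\zeta=(1\mp\theta)r^\kappa/\ell(r)$ on $\pm\theta>0$ and extension by zero. In both cases $(e_j)_{j\in\vJ}$ is an orthonormal basis of $\vK$.

\begin{lemma}\label{lem:modes}
There is an orthonormal system $(\xi_j)$ in $\vG$ with $\phi^+[\xi_j]\simeq\varphi_j$. Moreover, for some numbers $\omega_j(r)$ of modulus one,
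\begin{equation}\label{eq:profile}
I_rk^{1/2}J\varphi_j=\omega_j(r)e_j+o(1)\quad\text{in }\vK.
\end{equation}
\end{lemma}
\begin{proof}
We find $\tilde\varphi_j\in\vN$ with $\tilde\varphi_j\simeq\varphi_j$ and $(H-\lambda)\tilde\varphi_j\in B$. For $\kappa\le1/2$ take $\tilde\varphi_j=\varphi_j$. Substitution in \eqref{eq:h} leaves an error of $\vG$-norm $O(r^{-1-2\kappa}+\nu)$ if $\kappa<1/2$, and $O(r^{-2})$ if $\kappa=1/2$. In this case \eqref{eq:profile} is obvious.

Let $\kappa>1/2$. The curvature is a symbol of order $\kappa-2$, with $\mathsf c\sim\kappa(1-\kappa)s^{\kappa-2}$. So $\ell$ is of exact order $s^{(2-\kappa)/3}$, and both $\ell^2/s$ and $\ell/s^\kappa$ decay like powers. In particular the cutoff in \eqref{eq:mode2} causes only rapidly decaying errors. Put
\[
\tilde\varphi_j=\e^{\i k_0\ell'\mathsf d^2/(2\ell)}\varphi_j=:\e^{\i k_0s}\Psi;\quad \ell'=\partial_s\ell.
\]
Since $\ell\ell'\to0$, we have $\tilde\varphi_j\simeq\varphi_j$. From $-e_j''+\zeta e_j=z_je_j$ one computes, ignoring the cutoff,
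\[
(2\i k_0\partial_s+\partial_{\mathsf d}^2-2k_0^2\mathsf c\,\mathsf d)\Psi=-k_0^2\ell\ell''(\mathsf d/\ell)^2\Psi,
\]
and $\ell\ell''=O(s^{-(2+2\kappa)/3})$. With $\mathsf j=1-\mathsf c\,\mathsf d$ we have $\Delta=(\mathsf j^{-1}\partial_s)^2+\mathsf j^{-1}\partial_{\mathsf d}\,\mathsf j\,\partial_{\mathsf d}$. Acting on $\Psi$, the operators $\partial_s$ and $\mathsf c\,\mathsf d$ have size $\ell^{-2}$, and $\partial_{\mathsf d}$ has size $\ell^{-1}$. So all other terms of $(\Delta+k_0^2)\tilde\varphi_j$ have transverse $L^2$-norm $O(\ell^{-4})=O(s^{-4/3})$. Thus $(H-\lambda)\tilde\varphi_j\in B$.

The curve $S_r$ meets the wall orthogonally and has curvature $O(1/r)$. On its part $\mathsf d=O(\ell)$ the coordinate $s$ therefore varies by $O(\ell^2/r)=o(1)$, while $s/r\to1$ and $\mathsf d=(1\mp\theta)r^\kappa(1+o(1))$. With the rapid decay of $e_j$ this gives \eqref{eq:profile}.

In all cases $(A-b)\tilde\varphi_j\in B_0^*$; for $\kappa>1/2$ use that $\grad r-\grad s\to0$. By Theorem~\ref{thm:known}\,(iv) and \eqref{eq:asymp} the vector $\xi_j=F^+(\lambda)(H-\lambda)\tilde\varphi_j$ obeys $\phi^+[\xi_j]\simeq\varphi_j$. Hence $I_rU^+\xi_j\simeq\omega_je_j$, and the $\xi_j$ are orthonormal.
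\end{proof}

For completeness we show that no mass escapes to infinitely high modes. Fix $\psi\in\Cc(M)$, and let $\phi=R(\lambda+\i0)\psi$ and $u=J\phi$. Constants may now depend on $\psi$.

\begin{lemma}\label{lem:tight}
For every $\epsilon_1>0$ there are operators $0\le\Phi(r)\le1$ on $\vG$, defined for large $r$, such that $\limsup_{R\to\infty}\Av_R\inp{1-\Phi}_u<\epsilon_1$ and all the $I_r\Phi(r)$ map the unit ball into one compact subset of $\vK$.
\end{lemma}
\begin{proof}
\textit{Step I.} For large $r$ the function $u$ is smooth up to $\theta=\pm1$ and vanishes there. By Theorem~\ref{thm:known}\,(iii), $Du\simeq0$ and $\eta:=u'-\i k_1u\in r^{-\beta}B^*$ for some $\beta\in(0,1)$. For a differentiable family of symmetric operators put $\bD\Phi=\Phi'+\i[h,\Phi]/(2k_1)$, the commutator being a form on the domain of $h$. By \eqref{eq:h}
\begin{equation}\label{eq:heis}
\bigl(\Im\inp{\Phi u,u'}\bigr)'=k_1\inp{\bD\Phi}_u+\Im\inp{\Phi'u,\eta}+O(r^{-2})\|\Phi u\|\|u\|.
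\end{equation}
Suppose that for $r\ge R$ we have $0\le\Phi\le1$, $r\|\Phi'\|\le C$ and $r\|\bD\Phi\|\le\Upsilon(r)$ with $\Upsilon$ non-increasing. Applying \eqref{eq:heis} to $1-\Phi$ and using \eqref{eq:av} we get
\begin{equation}\label{eq:tight}
\limsup_{R'\to\infty}\Av_{R'}\inp{1-\Phi}_u\le C'\Bigl(\bigl(\Av_R\inp{1-\Phi}_u\bigr)^{1/2}+R^{-\beta}+\sum_{l\ge0}\Upsilon(2^lR)\Bigr).
\end{equation}

Let $\kappa\le1/2$. Then $X=r^{2\kappa}h\ge-c\partial_\theta^2$ obeys $\pm X'\le Cr^{-1-\epsilon_2}X$ for some $\epsilon_2>0$. Take $\Phi=(1+tX)^{-1}$. Then $\bD\Phi=\Phi'=O(r^{-1-\epsilon_2})$, uniformly in $t>0$. In \eqref{eq:tight} choose $R$ large and then $t$ small. Since $\Phi$ is uniformly bounded into $H_0^1(-1,1)$, the lemma follows in this case.

\smallskip\noindent\textit{Step II.} From now on $\kappa>1/2$. Put
\begin{gather*}
\gamma=(4\kappa-2)/3,\qquad \hbar=r^{1-2\kappa}=(r\nu)^{-1},\qquad P=-\i\hbar\partial_\theta,\\
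X=h/\nu=PaP+W,\qquad b_0=\tfrac12\theta(\theta^2-1),\qquad Y=\tfrac12(b_0P+Pb_0).
\end{gather*}
Let $O(\nu X)$ denote a form lying between $\pm C\nu X$. We have $rY'=(1-2\kappa)Y$ and
\begin{equation}\label{eq:XY}
\begin{split}
rX'&=-3\gamma PaP+O(\nu X),\\
\tfrac\i\hbar[X,Y]&=2Pa(\partial_\theta b_0)P-\theta^2W+O(\nu X)+O(\hbar^2).
\end{split}
\end{equation}
There are no boundary terms, because $b_0(\pm1)=0$. We claim that
\begin{equation}\label{eq:apriori}
\int^\infty\bigl(\|Pu\|^2+\inp{\theta^2W}_u\bigr)\,\frac{\d r}r<\infty.
\end{equation}
Let $\mathsf E=\|\eta\|^2-\inp{h}_u$. Since $\eta'=hu-\i k_1\eta+O(\nu/r)u$, we have
\[
\mathsf E'=-\inp{h'}_u+O(\nu/r)\|\eta\|\|u\|.
\]
Here $h'\le0$ and $\Av_R\mathsf E\to0$. Integration from infinity gives $\mathsf E\le C\nu$. On the other hand
\begin{align*}
r(\mathsf E/\nu)'&=(2-2\kappa)\|\eta\|^2/\nu-r\inp{X'}_u+O(1)\|\eta\|\|u\|\\
&\ge c\|Pu\|^2-C\nu\|u\|^2-C\|\eta\|\|u\|.
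\end{align*}
This proves the first half of \eqref{eq:apriori}. In particular $Yu\in B^*$. By \eqref{eq:XY}, $|\inp{Y}_u|\le\|b_0u\|\|Pu\|$ and $b_0^2\le C\theta^2W$ we have
\[
r\inp{\bD Y}_u\le-c\inp{\theta^2W}_u+C\|Pu\|^2+C(\nu+\hbar^2)\|u\|^2.
\]
So \eqref{eq:heis} with $\Phi=Y$ and \eqref{eq:av} give the second half.

\smallskip\noindent\textit{Step III.} We show that no mass stays near the axis, i.e.\ that $\phi_0:=\chi(4|\theta|)\phi\simeq0$. In this step we view functions as $L^2(\R_x)$-valued functions of $y$, and means are taken in $y$.

The function $f=(\Delta+k_0^2)\phi_0$ is supported in $1/4\le|\theta|\le1/2$. Since $\d\theta\perp\d r$, it obeys $|f|\le C(y^{-\kappa}|\nabla'\phi|+y^{-2\kappa}|\phi|)$. By \eqref{eq:apriori}, for every $t>0$,
\begin{equation}\label{eq:axis}
\int^\infty\bigl(y\|f\|^2+y^{-1}\|1_{\{|\theta|\ge t\}}\phi_0\|^2\bigr)\,\d y<\infty.
\end{equation}
Let $\mathsf M_R$ be the operator of averaging over $[x-R^\kappa/8,x+R^\kappa/8]$, and put $\mathsf F_R(y)=\Im\inp{\mathsf M_R\phi_0,\partial_y\phi_0}$. As $\mathsf M_R$ is self-adjoint and commutes with $\partial_x$, we have $\partial_y\mathsf F_R=\Im\inp{\mathsf M_R\phi_0,f}$. For $y\ge R$ this only involves the values of $\phi_0$ in $|\theta|\ge1/8$. So by \eqref{eq:axis}
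\[
\int_R^\infty|\partial_y\mathsf F_R|\,\d y\to0\quad\text{as }R\to\infty.
\]
For $R\le y\le2R$ the Hilbert--Schmidt norm of $\mathsf M_R1_{\{|\theta|<t\}}$ is at most $Ct^{1/2}$. With \eqref{eq:axis} this gives $\Av_R\|\mathsf M_R\phi_0\|^2\to0$, and hence $\Av_R\mathsf F_R\to0$.

Since $\grad r\to(0,1)$, Theorem~\ref{thm:known}\,(iii) gives $\partial_x\phi_0\simeq0$ and $\partial_y\phi_0\simeq\i k_0\phi_0$. Also $\|(\mathsf M_R-1)\phi_0\|\le R^\kappa\|\partial_x\phi_0\|$. So for fixed $R$
\[
k_0\limsup_{R'\to\infty}\Av_{R'}\|\phi_0\|^2=\limsup_{R'\to\infty}\Av_{R'}\mathsf F_R\le\Av_R\mathsf F_R+\int_R^\infty|\partial_y\mathsf F_R|\,\d y.
\]
Letting $R\to\infty$ we get $\phi_0\simeq0$. Together with \eqref{eq:apriori} this shows that
\begin{equation}\label{eq:X0}
\Av_R\inp{X}_u\to0.
\end{equation}

\smallskip\noindent\textit{Step IV.} We construct an adiabatic invariant. Let $b_1=k_0\gamma b_0/a$ and
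\[
Q=(P+b_1)a(P+b_1)+W=X+2k_0\gamma Y+ab_1^2.
\]
Since $|b_1|\le CW$, we have $cX\le Q\le CX$. For $\xi$ in the domain of $h$
\[
\Re\inp{Q\xi,W\xi}=\|W\xi\|^2+\|(aW)^{1/2}(P+b_1)\xi\|^2-\tfrac12\hbar^2\inp{\partial_\theta(a\partial_\theta W)}_\xi,
\]
and $\partial_\theta(a\partial_\theta W)=-2w_0+O(\nu)<0$. Hence $\|W\xi\|+\|W^{1/2}P\xi\|\le C\|Q\xi\|$.

Both $\partial_\theta b_0$ and $\theta^2$ equal $1+O(W)$. So by \eqref{eq:XY} the leading part of $r\bD Q$ is $-3\gamma PaP+\gamma(2PaP-W)=-\gamma X$. The forms $Y$ and $\hbar^{-1}[X,ab_1^2]$ are bounded by $C\|W\xi\|\|P\xi\|$. We obtain
\begin{align*}
|\inp{r\bD Q+\gamma Q}_\xi|&\le C\bigl(\|W^{1/2}P\xi\|^2+\|W\xi\|^2+\|W\xi\|\|P\xi\|+\inp{\nu Q+\hbar^2}_\xi\bigr)\\
&\le C\bigl(\|Q\xi\|^2+\|Q\xi\|\|Q^{1/2}\xi\|+\inp{\nu Q+\hbar^2}_\xi\bigr).
\end{align*}
For $L\ge1$ and $r\ge R$ put $t=L(r/R)^\gamma$ and $\Phi=(1+tQ)^{-1}$. Then $r\|\Phi'\|\le C$, because $\pm rQ'\le CQ$. Moreover $r\bD\Phi=-t\Phi(r\bD Q+\gamma Q)\Phi$. Since $\|Q\Phi\|\le t^{-1}$, $\|Q^{1/2}\Phi\|\le t^{-1/2}$ and $\hbar^2=r^{-3\gamma}$,
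\[
r\|\bD\Phi\|\le C(t^{-1/2}+\nu+Lr^{-2\gamma}).
\]
These constants do not depend on $L$ and $R$. Also $\Av_R\inp{1-\Phi}_u\le CL\Av_R\inp{X}_u$. By \eqref{eq:X0} the right-hand side of \eqref{eq:tight} is at most $CL^{-1/2}+o(1)$ as $R\to\infty$. Choose $L$ large and then $R$ large.

Finally let $\xi$ lie in the image of the unit ball under $\Phi(r)$. Then $r^\gamma\inp{X}_\xi\le C_{L,R}$. The factor $r^\kappa/\ell(r)$ is of exact order $r^\gamma$. So for each component $\tilde\xi$ of $I_r\xi$ the integral of $|\partial_\zeta\tilde\xi|^2+(1+\zeta)|\tilde\xi|^2$ over $0<\zeta<r^\kappa/\ell(r)$ is uniformly bounded. By Rellich's criterion these vectors lie in a compact subset of $\vK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
Let $\xi=F^+(\lambda)\psi$ with $\psi\in\Cc(M)$. By \eqref{eq:res} and Lemma~\ref{lem:modes}, for finite $\vJ'\subseteq\vJ$,
\[
\|\xi\|^2-\sum_{j\in\vJ'}|\inp{\xi_j,\xi}|^2=k_0\lim_{R\to\infty}\Av_R\|\Pi I_ru\|^2,
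\]
where $\Pi$ projects $\vK$ onto the orthogonal complement of $\{e_j\,|\,j\in\vJ'\}$. With $\Phi$ from Lemma~\ref{lem:tight},
\[
\|\Pi I_ru\|^2\le2\inp{1-\Phi}_u+2\|\Pi I_r\Phi\|^2\|u\|^2,
\]
and by compactness $\sup_r\|\Pi I_r\Phi\|\to0$ as $\vJ'$ exhausts $\vJ$. Since $\epsilon_1$ is arbitrary, Parseval's identity holds for $\xi$. Such $\xi$ are dense in $\vG$ by Theorem~\ref{thm:unitary}, so $(\xi_j)$ is a basis. The remaining claims follow from Theorem~\ref{thm:eigen}, since $\phi^\pm[\,\cdot\,]\colon\vG\to B^*$ is bounded and $\phi^-[\bar\xi]=\overline{\phi^+[\xi]}$.
\end{proof}

\begin{thebibliography}{ACH}
\bibitem[ACH]{ACH} S. Agmon, J. Cruz-Sampedro, I. Herbst, \emph{Generalized Fourier transform for Schr\"odinger operators with potentials of order zero}, J. Funct. Anal. \textbf{167} (1999).
\bibitem[BB]{BB} V. M. Babi\v c, V. S. Buldyrev, \emph{Short-wavelength diffraction theory}, Springer, 1991.
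\bibitem[FM]{FM} L. Fishman, J. J. McCoy, \emph{Derivation and application of extended parabolic wave theories. I. The factorized Helmholtz equation}, J. Math. Phys. \textbf{25} (1984).
\bibitem[IL]{IL} H. Isozaki, M. Lassas, \emph{Inverse scattering on non-compact manifolds with general metric}, arXiv:2004.06431.
\bibitem[IS1]{IS1} K. Ito, E. Skibsted, \emph{Radiation condition bounds on manifolds with ends}, J. Funct. Anal. \textbf{278} (2020); arXiv:1602.07488.
\bibitem[IS2]{IS2} K. Ito, E. Skibsted, \emph{Stationary scattering theory on manifolds, II}, arXiv:1602.07487; published as \emph{Stationary scattering theory on manifolds}, Ann. Inst. Fourier \textbf{71} (2021). Numbers refer to the arXiv version.
\bibitem[IS3]{IS3} K. Ito, E. Skibsted, \emph{Time-dependent scattering theory on manifolds}, J. Funct. Anal. \textbf{277} (2019); arXiv:1905.02942.
\bibitem[IS4]{IS4} K. Ito, E. Skibsted, \emph{Scattering theory for $C^2$ long-range potentials}, arXiv:2408.02979.
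\bibitem[It]{It} S. Itozaki, \emph{Scattering theory for Schr\"odinger equations on manifolds with asymptotically polynomially growing ends}, arXiv:1112.5135.
\bibitem[Ka]{Ka} T. Kato, \emph{Smooth operators and commutators}, Studia Math. \textbf{31} (1968).
\bibitem[SK]{SK} V. P. Smyshlyaev, I. V. Kamotski, \emph{Searchlight asymptotics for high-frequency scattering by boundary inflection}, arXiv:2103.04734.
\bibitem[Ya]{Ya} D. Yafaev, \emph{Radiation conditions and scattering theory for $N$-particle Hamiltonians}, Comm. Math. Phys. \textbf{154} (1993).
\end{thebibliography}

\end{document}
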